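\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\CAT}{\mathrm{CAT}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator*{\argmin}{argmin}

\title{Limit distributions of geodesically convex $M$-estimators\\ without a smooth structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

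\begin{abstract}
We prove a central limit theorem for geodesically convex $M$-estimators in metric spaces with curvature bounded above. It covers general convex costs in finite dimension, as well as barycenters, medians and Huber estimators in every separable Hadamard space, with no local compactness, stratification or entropy condition. Under a non-degeneracy condition that these location estimators satisfy, we give a necessary and sufficient condition for the existence of a limit distribution at rate $\sqrt n$. The condition can fail, even for barycenters. However, location estimators in Hadamard spaces satisfy it for almost every reweighting of the distribution, and the limit is then Gaussian on a flat subset of the tangent cone.
\end{abstract}

\section{Preliminaries}

\subsection{Introduction}

Many statistical parameters are defined as a minimizer $x^*$ of a risk $\Phi(x)=\E[\phi(Z,x)]$. They are estimated by a minimizer $\hat x_n$ of the empirical risk $\hat\Phi_n(x)=n^{-1}\sum_{i=1}^n\phi(Z_i,x)$, where $Z_1,\ldots,Z_n$ are i.i.d.\ copies of $Z$. When $x$ ranges over a Euclidean space and $\phi$ is convex in $x$, a moment condition and a second order expansion of $\Phi$ at $x^*$ make $\hat x_n$ asymptotically normal \cite{Hab,Nie}. Constraints and non-smooth risks lead to non-Gaussian limits \cite{KR,Bru25}. An extension to Hilbert spaces based on Mosco convergence is proposed in \cite{Tak}.

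Convexity makes sense in any geodesic space. Brunel \cite{Bru23} used it to prove consistency in proper geodesic spaces, for Lipschitz costs, and asymptotic normality when the space is a Riemannian manifold. In this work, we are interested in the limit distribution when the space is not a manifold.

What is known there concerns mostly barycenters, for which $\phi=d^2$. After the case of manifolds \cite{BP}, limit theorems were found for open books \cite{Hotz} and orthant spaces \cite{BL}. The most general result that we know of is due to Mattingly, Miller and Tran \cite{MMT}. They work in smoothly stratified $\CAT(\kappa)$ spaces, with distributions that are localized, amenable and immured in their terminology. They describe the limit as a minimizer driven by a Gaussian field, and as a directional derivative of the barycenter map. Nakabayashi \cite{Nak} treats singular Hessians and non-standard rates, in spaces that are locally Euclidean at the barycenter. In general $\CAT(\kappa)$ spaces, stability arguments have recently given error bounds of order $n^{-1/2}$ with no entropy condition \cite{Esc,BS,Sch25,Sch26,BBS}, but these bounds do not provide a limit distribution.

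\subsection{Contributions}

Theorem~\ref{thm:clt} extends the asymptotic normality theorem of \cite{Bru23}, which it contains, to spaces that are only $\CAT(\kappa)$ near $x^*$. Either the space is finite dimensional in a weak sense, or the cost satisfies a regularity condition that holds for the usual location estimators. Theorem~\ref{thm:iff} replaces the second order assumption by one that is necessary and sufficient. In particular, it characterizes the distributions with two moments, on any separable Hadamard space, whose empirical barycenters obey a central limit theorem. One could hope that all of them do. We disprove this, and show in Theorem~\ref{thm:generic} that almost all of them do, with a Gaussian limit. The same holds for medians, $p$-means and Huber estimators.

We only consider convex costs and the rate $\sqrt n$. Hence, in positive curvature, we do not cover the non-convex situations allowed in \cite{MMT,Nak,BBS}.

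\section{Background and notation}

\subsection{Geodesic spaces}

Throughout, $(M,d)$ is a complete separable geodesic space, geodesics are shortest paths with constant speed, and $B(x,r)$ is a closed ball. A function is convex (resp.\ affine) if it is so along every geodesic. It is $\alpha$-strongly convex if
$f(\gamma(s))\le(1-s)f(\gamma(0))+sf(\gamma(1))-\frac\alpha2s(1-s)d(\gamma(0),\gamma(1))^2$
for all geodesics $\gamma:[0,1]\to M$. If such a function is continuous and bounded below on a closed convex set, it has a unique minimizer $y$ there, and $f\ge f(y)+\frac\alpha2d(\cdot,y)^2$.

We refer to \cite{BH} for $\CAT(\kappa)$ spaces. We call one \emph{small} if $\kappa\le0$ or its diameter is less than $\pi/(2\sqrt\kappa)$. Then $d(p,\cdot)$ is convex and $d(p,\cdot)^2$ is $\alpha$-strongly convex, for some $\alpha>0$ independent of $p$. One can take $\alpha=1$ if the diameter is small enough \cite{Ohta}.

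A Hadamard space is a complete $\CAT(0)$ space. In such a space, a bounded sequence converges weakly, $u_n\weak u$, if its projections onto every geodesic issuing from $u$ converge to $u$. Bounded sequences have weakly convergent subsequences, and $f(u)\le\liminf f(u_n)$ when $u_n\weak u$ and $f$ is convex and continuous \cite[Chapter 3]{Bac}. If the space is proper, weak and strong convergence coincide.

\subsection{Tangent cones}

Fix $x^*\in M$. We always assume the following.
\begin{enumerate}
\item[(A1)] Some ball $B$ of positive radius centered at $x^*$ is $\CAT(\kappa)$, for some $\kappa\in\R$.
\end{enumerate}
We shrink $B$ whenever needed. Thus $B$ is convex and $d(p,\cdot)^2$ is $1$-strongly convex on $B$, for all $p\in B$. The (completed) tangent cone $(T,d_T)$ at $x^*$ is a separable Hadamard space \cite[Theorem II.3.19]{BH}. We denote its apex by $0$ and set $|u|=d_T(u,0)$. The map $\Log:B\to T$ sends $x$ to the initial velocity of the geodesic $[0,1]\to B$ from $x^*$ to $x$. Initial velocities of geodesics are dense in $T$, and
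\begin{equation}\label{eq:cone}
d_T(\dot\gamma(0),\dot\sigma(0))=\lim_{s\downarrow0}d(\gamma(s),\sigma(s))/s
\end{equation}
for geodesics $\gamma,\sigma$ issuing from $x^*$. By comparison, $\Log$ is $(1+o(1))$-Lipschitz on $B(x^*,r)$ as $r\to0$, and it is $1$-Lipschitz if $\kappa\le0$. The next fact is standard. The lemmas of this section are proved in Appendix~\ref{app:basic}.

\begin{lemma}\label{lem:diff}
Let $f$ be convex and $L$-Lipschitz on $B$, with $f(x^*)=0$. Then $Df(\dot\gamma(0))=\lim_{s\downarrow0}f(\gamma(s))/s$ extends to a convex, positively homogeneous, $L$-Lipschitz function on $T$, and $Df(\Log x)\le f(x)$ for all $x\in B$.
\end{lemma}

\subsection{$M$-estimation}

Let $Z,Z_1,Z_2,\ldots$ be i.i.d.\ with distribution $P$ on a measurable space $\mathcal Z$. We write $P_n$ for the empirical measure, $P[f]$ for $\int f\,dP$, and $\|\cdot\|_2$ for the norm of $L^2(P)$. The cost $\phi(z,x)$ is measurable in $z$ and convex in $x$. Subtracting $\phi(z,x^*)$, we assume that $\phi(z,x^*)=0$. We assume that $\phi_x=\phi(\cdot,x)$ is integrable for all $x$ and that $x^*$ minimizes $\Phi(x)=P[\phi_x]$. The estimator is any sequence of random variables with
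$$\hat\Phi_n(\hat x_n)\le\inf_M\hat\Phi_n+o_P(1/n).$$
When we say that $\sqrt n\Log\hat x_n$ converges in distribution, this includes that $\PP(\hat x_n\in B)\to1$. We always assume (A2) below, and (A3) when stated.
\begin{enumerate}
\item[(A2)] $\phi(z,\cdot)$ is $L(z)$-Lipschitz on $B$, where $L\in L^2(P)$.
\item[(A3)] $\Phi(x)\ge c\,d(x,x^*)^2$ on $B$, for some $c>0$.
\end{enumerate}
We also need either the space to be finite dimensional at $x^*$, or the cost to be regular.
\begin{enumerate}
\item[(F)] For each $\delta>0$, the number of balls of radius $\delta r$ needed to cover $B(x^*,r)$ stays bounded as $r\to0$.
\item[(R)] Both of the following hold.
\begin{enumerate}
\item[(R1)] For each $\eps>0$, $\mathcal Z$ has a countable measurable partition $(I_j)$, with radii $r_j>0$, such that $\phi(z,\cdot)-\phi(z',\cdot)$ is $\eps$-Lipschitz on $B(x^*,r_j)$ for all $z,z'\in I_j$.
\item[(R2)] There are $a,b>0$ and a set $E_0$ with $P(E_0)>0$ such that, for $z\in E_0$ and $x,y\in B$ with midpoint $w$,
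$$\phi(z,x)+\phi(z,y)-2\phi(z,w)\ge a\,d(x,y)^2-b\big(\phi(z,x)-\phi(z,y)\big)^2.$$
\end{enumerate}
\end{enumerate}
Condition (F) holds in every doubling space. By a \emph{location cost}, we mean that $\mathcal Z=M$ and $\phi(z,x)=\ell(d(z,x))-\ell(d(z,x^*))$, where $\ell$ is convex and strictly increasing on $[0,\infty)$ and differentiable on $(0,\infty)$. This covers barycenters, medians, $p$-means for $p\ge1$ and Huber estimators.

\begin{lemma}\label{lem:examples}
\begin{enumerate}[(i)]
\item If $M$ is a small $\CAT(\kappa)$ space and $P\ne\delta_{x^*}$, every location cost satisfies (R).
\item If $M$ is a Riemannian manifold, then (A1) and (F) hold, and (A2) holds as soon as $\phi_x\in L^2(P)$ for all $x$ near $x^*$.
\item Under (R), there are a set $E$ with $P(E)>0$ and a constant $c_1$ such that, for all $x,y$ near $x^*$ with midpoint $w$, and for $\mu\in\{P,P_n\}$ with $\mu(E)\ge P(E)/2$,
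\begin{equation}\label{eq:garding}
d(x,y)^2\le c_1\Big(\mu[\phi_x+\phi_y-2\phi_w]+\mu[\one_E(\phi_x-\phi_y)]^2\Big).
\end{equation}
\end{enumerate}
\end{lemma}

For $u\in T$, define the score $Au\in L^2(P)$ by $(Au)(z)=D\phi(z,\cdot)(u)$. By dominated convergence, $P[Au]=D\Phi(u)\ge0$. The \emph{critical cone}
$$C=\{u\in T:P[Au]=0\}$$
is closed and convex. It is the analog of the escape cone of \cite{MMT}. The following lemma supplies the linear structure that $T$ lacks. Its first claim is due to Lytchak and Schroeder \cite{LS}.

\begin{lemma}\label{lem:hilbert}
The Lipschitz affine functions on $C$ that vanish at $0$, normed by their Lipschitz constant, form a separable Hilbert space. For $P$-almost all $z$, the function $g(z):u\mapsto(Au)(z)$ belongs to it. The map $g$ is measurable, $\|g\|\le L$ and $P[g]=0$.
\end{lemma}

For bounded measurable $h$, let $\xi_h=P[hg]$, so that $\xi_h(u)=P[h\,Au]$. Let $H$ be the closure of the set of all $\xi_h$. A vector is orthogonal to $H$ if and only if it is almost surely orthogonal to $g(Z)$. Hence $g(Z)\in H$ almost surely, and its covariance operator is injective on $H$. By the central limit theorem in Hilbert spaces,
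$$G_n=n^{-1/2}\sum_{i=1}^ng(Z_i)\xrightarrow[n\to\infty]{(d)}G,$$
where $G$ is centered Gaussian with support $H$. Thus $G$ is a random Lipschitz affine function on $C$, with $\E[G(u)G(u')]=P[Au\cdot Au']$. Finally, we name a non-degeneracy condition.
\begin{enumerate}
\item[(S)] Either (R) holds, or (F) holds and $A$ is injective on $C$.
\end{enumerate}

\section{Asymptotic distribution}

\subsection{Main results}

The Hessian is replaced by the second order epi-derivative of variational analysis, see \cite{KR}.

\begin{definition}
The risk $\Phi$ has second epi-derivative $Q:T\to[0,\infty]$ at $x^*$ if, for all $t_j\downarrow0$ and $u\in T$:
\begin{enumerate}[(i)]
\item $\liminf\Phi(x_j)/t_j^2\ge Q(u)$ whenever $x_j\in B$ and $t_j^{-1}\Log x_j\weak u$;
\item if $Q(u)<\infty$, there are $x_j\in B$ with $t_j^{-1}\Log x_j\to u$ and $\Phi(x_j)/t_j^2\to Q(u)$.
\end{enumerate}
\end{definition}

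\begin{theorem}\label{thm:clt}
Assume (A1)--(A3), and either (F) or (R). Assume that $\Phi$ has a second epi-derivative $Q$ at $x^*$. Then $Q+G$ has a minimizer on $C$. Under (S), this minimizer is almost surely unique. Whenever it is almost surely unique,
$$\sqrt n\,\Log\hat x_n\xrightarrow[n\to\infty]{(d)}\argmin_{u\in C}\big\{Q(u)+G(u)\big\}.$$
\end{theorem}

\begin{remark}
Theorem 3 of \cite{Bru23} assumes that $M$ is a complete Riemannian manifold, that $\Phi$ has a positive definite Hessian $S$ at $x^*$, and that the subgradients at each point near $x^*$ are square integrable. The subgradient inequalities at $x$ and $x^*$ give $\phi_x\in L^2(P)$, so Lemma~\ref{lem:examples}(ii) applies. Here $C=T$, $Q(u)=\frac12\langle u,Su\rangle$ and the minimizer is $-S^{-1}G$, which recovers that theorem.

For a singular example, let $M$ be any complete separable $\CAT(0)$ Euclidean cone, and let $P$ have two moments and its barycenter at the apex. Then $\Phi(u)=|u|^2+P[Au]$, so $Q(u)=|u|^2$ on $C$ and $Q=\infty$ elsewhere. The theorem applies with no further assumption.
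\end{remark}

\begin{remark}
The assumption ``(F) or (R)'' cannot be replaced by compactness of $M$. We adapt an example of \cite{SSSS}. Let $M\subseteq\ell^2$ be the closed convex hull of $0$ and the vectors $e_k/\log\log(k+16)$, $k\ge1$. Let $Z$ have i.i.d.\ fair coordinates in $\{0,1\}$, and let $\phi(z,x)=\sum_kz_kx_k^2$. Then $\Phi(x)=|x|^2/2$ and all the other assumptions hold. With probability tending to one, some coordinate $k\le3^n$ vanishes in all of $Z_1,\ldots,Z_n$. Then $\hat\Phi_n$ has a minimizer of norm at least of order $1/\log n$.
\end{remark}

We now give the exact condition. For bounded measurable $h$, consider the reweighted risk $\Phi_{n,h}(x)=P[(1+h/\sqrt n)\phi_x]$.
\begin{enumerate}
\item[(D)] For every bounded measurable $h$ and every $\eps>0$, there are $x_n\in B$ such that $\sqrt n\Log x_n$ converges in $T$ and $\limsup_n n\big(\Phi_{n,h}(x_n)-\inf_M\Phi_{n,h}\big)\le\eps$.
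\end{enumerate}
This says that the minimizer of the risk is directionally differentiable under reweightings of $P$, up to a small optimization error. For quantiles on the real line, necessary and sufficient conditions go back to Smirnov \cite{Smi}.

\begin{theorem}\label{thm:iff}
Assume (A1), (A2) and (S). Then $\sqrt n\Log\hat x_n$ converges in distribution if and only if (D) holds. In that case, (A3) holds too.
\end{theorem}

\begin{corollary}\label{cor:bary}
Let $P$ have two moments on a separable Hadamard space. Let $x^*$ be its barycenter and $\hat x_n$ the empirical barycenter. Then $\sqrt n\Log\hat x_n$ converges in distribution if and only if, for every bounded measurable $h$, the barycenter $b_s$ of the probability measure proportional to $(1+sh)P$ is such that $s^{-1}\Log b_s$ converges as $s\downarrow0$.
\end{corollary}

\begin{proof}
If $P$ is a point mass, there is nothing to prove. Otherwise, Lemma~\ref{lem:examples}(i) gives (S). By strong convexity, a sequence as in (D) is eventually within $O(\sqrt{\eps/n})$ of $b_{1/\sqrt n}$. So (D) holds if and only if $\sqrt n\Log b_{1/\sqrt n}$ is a Cauchy sequence for every $h$. Strong convexity also gives, for small $s,s'$,
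$$d(b_s,b_{s'})^2\le|s-s'|\,\big|P[h(\phi_{b_s}-\phi_{b_{s'}})]\big|\le|s-s'|\,\|h\|_2\|L\|_2\,d(b_s,b_{s'}).$$
Thus $s\mapsto b_s$ is Lipschitz near $0$, and convergence along $s=n^{-1/2}$ is equivalent to convergence as $s\downarrow0$.
\end{proof}

\begin{remark}\label{rem:counter}
The condition can fail for a distribution on four points. Shapiro \cite{Sha} constructed a closed convex set $K\subseteq\R^2$, a point $y\notin K$ and a vector $e$ such that the projection $\pi_K(y+se)$ has no right derivative at $s=0$. Rescale $e$ so that $y\pm e\notin K$. Glue two planes along $K$, which gives a Hadamard space \cite[Theorem II.11.1]{BH}. Let $P$ be uniform on the four copies of $y\pm e$, and let $h=\pm1$ accordingly. The measure $(1+sh)P$ is invariant under the exchange of the planes, so its barycenter lies in $K$ and equals $\pi_K(y+se)$. By Corollary~\ref{cor:bary}, $\sqrt n\Log\hat x_n$ has no limit distribution.
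\end{remark}

\subsection{Reduction to a deterministic problem}

The usual proofs show that the localized empirical risk converges uniformly. We do not use uniform convergence. Instead, we compare $\hat x_n$ with the near minimizers of a deterministic function, perturbed by $G_n$. The three lemmas below are proved in Section~\ref{sec:lemmas}. The first one does not need (A3).

\begin{lemma}\label{lem:score}
There is a map $v:B\to C$, with $|v(x)|\le d(x,x^*)$, such that the following holds whenever $t_j\to0$, $d(x_j,x^*)=O(t_j)$ and $\Phi(x_j)=o(t_j)$.
\begin{enumerate}[(i)]
\item $\|\phi_{x_j}-Av(x_j)\|_2=o(t_j)$.
\item If $t_j^{-1}\Log x_j\weak u$, then $u\in C$, $\phi_{x_j}/t_j\to Au$ in $L^2(P)$, and $\xi(v(x_j))/t_j\to\xi(u)$ for all $\xi\in H$.
\end{enumerate}
\end{lemma}

From now on, $t=n^{-1/2}$ and $F_n=n\hat\Phi_n$. Assume (A3). For $\xi\in H$ and $x\in B$, set
$$\Psi_n^\xi(x)=n\Phi(x)+\sqrt n\,\xi(v(x)),\qquad m_n(\xi)=\inf_B\Psi_n^\xi .$$
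A sequence $(x_n)$ in $B$, possibly indexed by a subsequence of the integers, is \emph{$\xi$-minimizing} if $\Psi_n^\xi(x_n)-m_n(\xi)\to0$. With $\rho=\sqrt n\,d(x,x^*)$, we have
\begin{equation}\label{eq:coercive}
\Psi_n^\xi(x)\ge c\rho^2-\|\xi\|\rho,\qquad|\Psi_n^\xi(x)-\Psi_n^\zeta(x)|\le\|\xi-\zeta\|\rho,\qquad\Psi_n^\xi(x^*)=0.
\end{equation}
We will use the following consequences repeatedly.
\begin{itemize}
\item If $\Psi_n^\xi(x_n)$ is bounded above, then $\rho$ and $n\Phi(x_n)$ are bounded, so Lemma~\ref{lem:score} applies. If $(x_n)$ is $\xi$-minimizing, then $\limsup\rho\le\|\xi\|/c$.
\item The functions $m_n$ are concave, satisfy $-\|\xi\|^2/(4c)\le m_n(\xi)\le0$, and are Lipschitz on bounded sets, uniformly in $n$. So every subsequence has a further subsequence along which $m_n$ converges pointwise on $H$.
\item (Diagonal argument.) Let $\xi_k\to\xi$, and let $\limsup_n(\Psi_n^{\xi_k}(x_n^k)-m_n(\xi_k))\to0$ as $k\to\infty$. Then $(x_n^{k(n)})$ is $\xi$-minimizing if $k(n)\to\infty$ slowly enough, and so is $(x_{n_k}^k)$ if $n_k\to\infty$ fast enough.
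\end{itemize}

The next lemma is the main reduction.

\begin{lemma}\label{lem:transfer}
Assume (A1)--(A3), and (F) or (R). Let $\cN$ be a subsequence along which $m_n$ converges pointwise. There are a Borel set $H_1\subseteq H$ with $\PP(G\in H_1)=1$ and events $\Omega_n$ with $\PP(\Omega_n)\to1$ such that the following holds for all $\xi\in H_1$, along any subsequence of $\cN$.
\begin{enumerate}[(i)]
\item If $\omega_n\in\Omega_n$ and $G_n(\omega_n)\to\xi$, then $d(\hat x_n(\omega_n),x_n)=o(t)$ for some $\xi$-minimizing sequence $(x_n)$.
\item Under (S), any two $\xi$-minimizing sequences satisfy $d_T(\Log x_n,\Log y_n)=o(t)$.
\end{enumerate}
Moreover:
\begin{enumerate}[(i)]\setcounter{enumi}{2}
\item Let $H_2\subseteq H_1$ be Borel with $\PP(G\in H_2)=1$, and let $U:H_2\to T$. Assume that $\sqrt n\Log x_n\to U(\xi)$ for all $\xi\in H_2$ and all $\xi$-minimizing sequences indexed by subsequences of $\cN$. Then $U$ is continuous, and $\sqrt n\Log\hat x_n\to U(G)$ in distribution along $\cN$.
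\end{enumerate}
\end{lemma}

Its probabilistic input is a dimension-free bound on random minima. This is the regularization and stability argument of \cite{BE,SSSS}, combined with the Efron--Stein inequality.

\begin{lemma}\label{lem:stab}
Let $K\subseteq B$ be non-empty, closed and convex, with $K\subseteq B(p,r)$ for some $p\in B$. Let $f_1,\ldots,f_n$ be independent random convex functions on $K$, with square integrable suprema and Lipschitz constants. Let $(f_i')$ be an independent copy, let $\Lambda_i$ be the Lipschitz constant of $f_i-f_i'$, and set $F=\sum_if_i$. Then
$$\E\inf_KF\ge\inf_K\E F-r\Big(2\sum_i\E\Lambda_i^2\Big)^{1/2},\qquad\mathrm{var}\big(\inf_KF\big)\le\frac12\sum_i\E\sup_K|f_i-f_i'|^2.$$
\end{lemma}

\subsection{Proofs of the theorems}

We first note that $T$ is proper under (F). Indeed, by \eqref{eq:cone}, a finite $\delta$-separated set of initial velocities in the unit ball of $T$ yields a $\delta r/2$-separated subset of $B(x^*,r)$ for all small $r$. So its cardinality is bounded in terms of $\delta$.

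\begin{proof}[Proof of Theorem~\ref{thm:clt}]
By Lemma~\ref{lem:score}, $Q=\infty$ outside $C$. Fix $\xi\in H$. If $Q(u)<\infty$, a sequence given by part (ii) of the definition of $Q$ satisfies $\Psi_n^\xi(x_n)\to Q(u)+\xi(u)$. Hence $\limsup m_n(\xi)\le\inf(Q+\xi)$.

Conversely, let $(x_n)$ be $\xi$-minimizing. Every subsequence has a further subsequence along which $\sqrt n\Log x_n\weak u$ for some $u\in C$, and along which $Q(u)+\xi(u)\le\liminf m_n(\xi)$. Therefore $m_n(\xi)\to\min(Q+\xi)$, and every such $u$ is a minimizer. In addition, every minimizer is the limit of $\sqrt n\Log x_n$ for some $\xi$-minimizing sequence.

Apply Lemma~\ref{lem:transfer} with $\cN=\N$. Under (S), part (ii) shows that for $\xi\in H_1$ the minimizer $U(\xi)$ is unique, and that $\sqrt n\Log x_n\to U(\xi)$ for all $\xi$-minimizing sequences. Under (F), the same convergence holds whenever the minimizer is unique, because $T$ is proper. Part (iii) concludes.
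\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
\emph{Step 1: Each condition implies (A3).} If (A3) fails on every ball, there are $x_j\to x^*$ with $d_j=d(x_j,x^*)>0$ and $\Phi(x_j)=o(d_j^2)$. By Lemma~\ref{lem:score}, along a subsequence, $\phi_{x_j}/d_j\to Au$ in $L^2(P)$ with $u\in C$. We have $Au\ne0$. Under (R), this follows from \eqref{eq:garding} with $y=x^*$. Under (F), it follows from $|u|=1$ and the injectivity of $A$. Let $R>0$ and $n_j=\lceil R^2/d_j^2\rceil$.

For $h=-\mathrm{sign}(Au)$, we get $n_j\Phi_{n_j,h}(x_j)\to-R\,P[|Au|]$. As $R$ is arbitrary, $n\inf\Phi_{n,h}$ is not bounded below. This contradicts (D), since $n\Phi_{n,h}(x_n)\ge-\|h\|_2\|L\|_2\sqrt n\,d(x_n,x^*)$.

Next, suppose that $\sqrt n\Log\hat x_n$ converges in distribution. Choose $R_0$ such that $\hat x_n\in K=B(x^*,R_0t)$ with probability at least $0.9$ for large $n$. Lemma~\ref{lem:stab} gives $\E\inf_KF_n\ge-3R_0\|L\|_2$, and $\inf_KF_n\le0$. By Markov's inequality, $\inf_MF_n\ge-30R_0\|L\|_2-1$ with probability at least $0.8-o(1)$. But $F_{n_j}(x_j)$ converges in distribution to $N(0,R^2\|Au\|_2^2)$, which is a contradiction for large $R$. From now on, we assume (A3).

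\smallskip
\emph{Step 2: A reformulation of (D).} For large $n$, $\Phi_{n,h}$ is convex, it vanishes at $x^*$, and $n\Phi_{n,h}\ge c\rho^2-\|h\|_2\|L\|_2\rho$ on $B$. Hence it is positive outside a ball of radius $O(t)$. By Lemma~\ref{lem:score}(i),
\begin{equation}\label{eq:reweight}
n\Phi_{n,h}(x_n)-\Psi_n^{\xi_h}(x_n)\to0\quad\text{whenever one of the two terms is bounded above, }x_n\in B.
\end{equation}
In particular, $n\inf_M\Phi_{n,h}=m_n(\xi_h)+o(1)$. Consider the following property of $\xi\in H$: for every $\eps>0$, there are $x_n\in B$ such that $\sqrt n\Log x_n$ converges and $\limsup(\Psi_n^\xi(x_n)-m_n(\xi))\le\eps$. By \eqref{eq:coercive}, the set of such $\xi$ is closed. So (D) holds if and only if this set is dense, in which case it is all of $H$.

\smallskip
\emph{Step 3: Sufficiency.} For $\xi\in H$ and $k\ge1$, fix a sequence $(x_n^k)$ as above with $\eps=1/k$, and let $u^k=\lim\sqrt n\Log x_n^k$. Let $\cN$ be as in Lemma~\ref{lem:transfer}, let $\xi\in H_1$, and let $(y_n)$ be $\xi$-minimizing along a subsequence of $\cN$. Then
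$$\lim_{k\to\infty}\limsup_n d_T(\sqrt n\Log y_n,u^k)=0.$$
Otherwise, the diagonal argument would give a $\xi$-minimizing sequence contradicting Lemma~\ref{lem:transfer}(ii). So $(u^k)$ is a Cauchy sequence, and $\sqrt n\Log y_n$ converges to its limit $U(\xi)$, which does not depend on $\cN$. By Lemma~\ref{lem:transfer}(iii), $\sqrt n\Log\hat x_n\to U(G)$ in distribution along every such $\cN$, hence along the whole sequence.

\smallskip
\emph{Step 4: Necessity.} We use an argument that is familiar from the uniqueness of monotone transport maps \cite{McC}. Assume that $\hat u_n=\sqrt n\Log\hat x_n$ converges in distribution. Call $\cN$ \emph{good} if, along $\cN$, $m_n$ converges pointwise to some $m$ and $(G_n,\hat u_n)$ converges in distribution to some law $\pi$. By tightness, every subsequence has a good subsequence.

Let $\cN$ be good and let $(\xi,u)$ be in the support of $\pi$, with $\xi\in H_1$. By the portmanteau theorem, there are $\omega_n\in\Omega_n$ with $(G_n,\hat u_n)(\omega_n)\to(\xi,u)$ along $\cN$. By Lemma~\ref{lem:transfer}(i) and (ii), $\sqrt n\Log x_n\to u$ for every $\xi$-minimizing sequence. So $u$ is a function $U(\xi)\in C$ of $\xi$, with $|U(\xi)|\le\|\xi\|/c$. This function is continuous on a Borel set of full measure, by part (iii), and $\pi$ is the law of $(G,U(G))$. For $u\in C$, define
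$$Q(u)=\inf\Big\{\limsup_{n\in\cN}n\Phi(x_n):\ x_n\in B,\ \sqrt n\Log x_n\to u\Big\}.$$
By diagonal extraction, $Q$ is lower semicontinuous and the infimum is attained when it is finite. By Lemma~\ref{lem:score}, $Q(u)+\xi(u)\ge m(\xi)$, with equality if and only if $u$ is the limit of $\sqrt n\Log x_n$ for a $\xi$-minimizing sequence along $\cN$. So, almost surely, $U(G)$ is the unique minimizer of $Q+G$. Both $G(U(G))$ and $Q(U(G))$ are integrable, being $O(\|G\|^2)$.

Let $U'$ come from another good subsequence. Since $U(G)$ and $U'(G)$ have the same law, $\E Q(U(G))=\E Q(U'(G))$. Taking expectations in
$$Q(U(G))+G(U(G))\le Q(U'(G))+G(U'(G))$$
gives $\E G(U(G))\le\E G(U'(G))$. By symmetry, these two expectations are equal. So the displayed inequality is almost surely an equality, and $U(G)=U'(G)$ almost surely. Hence $\pi$ is the same for all good subsequences.

Fix any $(\xi,u)$ in the support of $\pi$. For every good $\cN$, the closed set $\{(\zeta,u'):Q(u')+\zeta(u')\le m(\zeta)\}$ has full $\pi$-measure, so it contains $(\xi,u)$. Therefore
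$$\inf_{x\in B}\Big\{\Psi_n^\xi(x)-m_n(\xi)+d_T(\sqrt n\Log x,u)\Big\}\to0$$
along every good subsequence, hence along the whole sequence. So $\xi$ has the property of Step 2. Such points $\xi$ are dense, because $G$ has support $H$. This proves (D).
\end{proof}

\subsection{Proofs of the lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:score}]
Assume that $t_j^{-1}\Log x_j\weak u$ and let $s_j=\phi_{x_j}/t_j$. By Lemma~\ref{lem:diff}, $s_j\ge A(t_j^{-1}\Log x_j)$. By weak lower semicontinuity, $\liminf s_j\ge Au$ pointwise. All these functions are dominated by a multiple of $L$, so
$$P[|s_j-Au|]=P[s_j]-P[Au]+2P[(Au-s_j)_+]\to-P[Au]\le0.$$
Hence $u\in C$ and $s_j\to Au$ in $L^1(P)$, and also in $L^2(P)$ by domination.

Let $v(x)$ minimize $\|\phi_x-Au\|_2$ over $\{u\in C:|u|\le d(x,x^*)\}$, up to an error $d(x,x^*)^2$. To prove (i), we may pass to a subsequence and assume weak convergence to some $u$. Since $|u|\le\liminf d(x_j,x^*)/t_j$, the point $\lambda_jt_ju$ is a competitor for $v(x_j)$, for some $\lambda_j\to1$. This gives (i). The last claim of (ii) follows for $\xi=\xi_h$, and then for all $\xi\in H$ by density.
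\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
For $\lambda>0$, let $y$ minimize the $\lambda$-strongly convex function $F+\lambda d(p,\cdot)^2$ on $K$. Let $y_i$ be the minimizer when $f_i$ is replaced by $f_i'$. These points are measurable, as limits of near minimizers chosen in a countable dense set. Adding the two quadratic growth inequalities gives
$$\lambda d(y,y_i)^2\le\Delta_i:=(f_i-f_i')(y_i)-(f_i-f_i')(y)\le\Lambda_id(y,y_i),$$
so $\Delta_i\le\Lambda_i^2/\lambda$. Exchanging $f_i$ and $f_i'$ shows that $\E\Delta_i=2\E[f_i'(y)-f_i(y)]$. Since $y$ is independent of $(f_i')$, we obtain $\E[F(y)]\ge\inf_K\E F-\sum_i\E\Lambda_i^2/(2\lambda)$. Also, $\inf_KF\ge F(y)-\lambda r^2$. Optimizing in $\lambda$ gives the first bound. The second is the Efron--Stein inequality.
\end{proof}

We apply Lemma~\ref{lem:stab} conditionally on a coarse description of the sample, which gives the following estimates.

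\begin{lemma}\label{lem:key}
Assume (A1)--(A3). Let $R>0$ and $K_n=B(x^*,Rt)$.
\begin{enumerate}[(i)]
\item If $x_n\in B$ is deterministic and $n\Phi(x_n)$ is bounded, then $F_n(x_n)=\Psi_n^{G_n}(x_n)+o_P(1)$.
\item Assume (R1). Let $E$ be measurable, $\lambda\in\R$ and $S_n(x)=\sqrt n\,P_n[\one_E\phi_x]$. Then
$$\inf_{K_n}(F_n+\lambda S_n)\ge m_n(G_n+\lambda\xi_{\one_E})-o_P(1).$$
\item Assume (F) and let $\delta\in(0,1)$. On events of probability tending to one, for every $y\in K_n$ with $F_n(y)\le1$, there is $x\in K_n$ with $d(x,y)\le\delta t$ and $\Psi_n^{G_n}(x)\le F_n(y)+\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the difference is a centered sum with variance at most $n\|\phi_{x_n}-Av(x_n)\|_2^2$, which tends to $0$. For (ii) and (iii), set $f_i=(1+\lambda t\one_E(Z_i))\phi(Z_i,\cdot)$ and $F=\sum_if_i=F_n+\lambda S_n$, with $\lambda=0$ in (iii). For large $n$ the weights lie in $[0,2]$, so the $f_i$ are convex.

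\smallskip
\emph{Step 1: Conditioning.} Fix $\eps>0$. We use a finite partition of $\mathcal Z$, which may depend on $n$, but whose number of cells is bounded in $n$. Null cells are ignored. We require that $E$ is a union of cells and that $P[\|g-\Pi g\|^2]\le\eps^2$, where $\Pi$ is the conditional expectation given the partition. Since $g$ can be approximated by simple functions, both requirements are met by intersecting with a fixed finite partition.

Let $\cG$ be the $\sigma$-algebra that records which cell contains each $Z_i$. Given $\cG$, the $Z_i$ are independent. Let $Z_i'$ be conditionally independent copies, and let $\bar F=\E[F\mid\cG]$. Define $W=\sqrt n\sum_I(P_n(I)/P(I)-1)\one_I$, where the sum is over the cells. Then
$$\bar F(x)=nP[(1+tW)(1+\lambda t\one_E)\phi_x]=n\Phi(x)+\sqrt n\,P[W'\phi_x],\qquad W'=W+\lambda\one_E+\lambda tW\one_E.$$
The expectation of $\|W\|_2^2$ is at most the number of cells, so $\|W'\|_2=O_P(1)$. Moreover, $P[Wg]=n^{-1/2}\sum_i\Pi g(Z_i)$. Hence $Y=\|P[Wg]-G_n\|$ satisfies $\E Y^2\le\eps^2$.

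On $K_n$, we have $\bar F\ge n\Phi-R\|L\|_2\|W'\|_2$. So, with probability tending to one, $\bar F(x)\le2$ implies $n\Phi(x)\le n^{1/4}$. By Lemma~\ref{lem:score}(i), $\sqrt n\|\phi_x-Av(x)\|_2\to0$ uniformly over the points $x\in K_n$ that satisfy the latter inequality. Since $P[W'Av(x)]=P[W'g](v(x))$, we obtain, with probability tending to one,
\begin{equation}\label{eq:bar}
\Psi_n^{G_n+\lambda\xi_{\one_E}}(x)\le\bar F(x)+RY+\eps\qquad\text{for all }x\in K_n\text{ with }\bar F(x)\le2.
\end{equation}

\smallskip
\emph{Step 2: Proof of (ii).} Start from finitely many sets of the partition in (R1), whose union has a complement $I_0$ with $P[L^2\one_{I_0}]\le\eps^2$. Add $I_0$ as a cell, and refine as in Step 1. For large $n$, the Lipschitz constant $\Lambda_i$ of $f_i-f_i'$ on $K_n$ is at most $2\eps$ if $Z_i\notin I_0$, and at most $2L(Z_i)+2L(Z_i')$ otherwise. So $\E\Lambda_i^2\le20\eps^2$. Also, $\sup_{K_n}|f_i-f_i'|\le Rt\Lambda_i$. Lemma~\ref{lem:stab}, applied given $\cG$, yields
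$$\E\big(\inf_{K_n}\bar F-\inf_{K_n}F\big)_+\le(\sqrt{40}+\sqrt{10})R\eps.$$
Combine this with \eqref{eq:bar} and $\bar F(x^*)=0$. The quantities in (ii) do not depend on the partition and $\eps$ is arbitrary, so (ii) follows.

\smallskip
\emph{Step 3: Proof of (iii).} Let $\eta=\delta/(12(\|L\|_2+1))$. By (F), $K_n$ is covered by at most $N$ sets $K=K_n\cap B(p,\eta t)$ with $p\in K_n$, where $N$ depends neither on $n$ nor on $\eps$. For any partition,
$$t^2\sum_i\E[\Lambda_i^2\mid\cG]\le4\,\E\big[P_n[L^2]\mid\cG\big],$$
and the right-hand side tends to $4\|L\|_2^2$ in $L^1$. So Lemma~\ref{lem:stab} gives, with probability tending to one, $\E[\inf_KF\mid\cG]\ge\inf_K\bar F-\delta/4$ for all these sets $K$.

We now choose the partition. Let $L_0>0$ satisfy $P[L^2\one_{L>L_0}]\le\eps^2$. Take an $(\eps t/L_0)$-net of $K_n$ of bounded cardinality. Split $\{L\le L_0\}$ according to the integer parts of $\phi(z,q)/(\eps t)$ for $q$ in the net. These integers are bounded, so the number of cells is bounded. Add the cell $\{L>L_0\}$, and refine as in Step 1. Then $\sup_{K_n}|f_i-f_i'|$ is at most $3\eps t$ if $L(Z_i)\le L_0$, and at most $Rt(L(Z_i)+L(Z_i'))$ otherwise. By the variance bound of Lemma~\ref{lem:stab},
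$$\E\max_K\big(\inf_KF-\E[\inf_KF\mid\cG]\big)^2\le N(9+4R^2)\eps^2.$$
Thus, outside an event of probability $O(\eps^2)+o(1)$, we have $\inf_K\bar F\le\inf_KF+\delta/2$ for all $K$, as well as \eqref{eq:bar} with $RY+\eps\le\delta/4$. Given $y\in K$ with $F_n(y)\le1$, pick $x\in K$ with $\bar F(x)\le F_n(y)+3\delta/4$. This point has the required properties. Letting $\eps\to0$ concludes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Let $m=\lim_{\cN}m_n$. Fix countably many bounded functions $h$ such that the $\xi_h$ are dense in $H$. Under (R), include $h=\one_E$, with $E$ as in \eqref{eq:garding}. Let $H_1$ be the set of $\xi$ such that, for each of these $h$, the concave function $\lambda\mapsto m(\xi+\lambda\xi_h)$ has a derivative $\partial_hm(\xi)$ at $0$.

To see that $\PP(G\in H_1)=1$, let $(G,X)$ be centered Gaussian with the covariance of $(g(Z),h(Z))$. Then $\E[XG]=\xi_h$. If $\xi_h\ne0$, it follows that $G$ is the sum of $X\xi_h/\mathrm{var}(X)$ and a vector independent of $X$. It remains to recall that a concave function on a line is differentiable outside a countable set.

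Let $\xi\in H_1$ and let $(x_n)$ be $\xi$-minimizing. We have $m_n(\xi+\lambda\xi_h)\le\Psi_n^\xi(x_n)+\lambda\sqrt n\,\xi_h(v(x_n))$ for both signs of $\lambda$. Hence
\begin{equation}\label{eq:super}
\sqrt n\,\xi_h(v(x_n))\to\partial_hm(\xi).
\end{equation}

\emph{Proof of (ii).} Assume first that (F) holds and $A$ is injective on $C$. Passing to a subsequence, $\sqrt n\Log x_n\to u$ and $\sqrt n\Log y_n\to u'$. By \eqref{eq:super} and Lemma~\ref{lem:score}, all elements of $H$ agree at $u$ and $u'$. So $Au=Au'$, and $u=u'$.

Now assume (R), and let $w_n$ be the midpoint of $x_n$ and $y_n$. The function $\phi_{x_n}+\phi_{y_n}-2\phi_{w_n}$ is non-negative with integral $O(1/n)$. By Lemma~\ref{lem:score}(i),
$$\sqrt n\,\big(\zeta(v(x_n))+\zeta(v(y_n))-2\zeta(v(w_n))\big)\to0$$
whenever $\zeta=\xi_h$ with $h$ bounded, hence for all $\zeta\in H$. Therefore
$$nP[\phi_{x_n}+\phi_{y_n}-2\phi_{w_n}]=\Psi_n^\xi(x_n)+\Psi_n^\xi(y_n)-2\Psi_n^\xi(w_n)+o(1)\le o(1).$$
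By \eqref{eq:super} and Lemma~\ref{lem:score}(i), $\sqrt n\,P[\one_E(\phi_{x_n}-\phi_{y_n})]\to0$. So \eqref{eq:garding} with $\mu=P$ gives $d(x_n,y_n)=o(t)$.

\smallskip
\emph{Proof of (i).} For each $\zeta$ in a countable dense subset of $H$, fix a $\zeta$-minimizing sequence $(x_n^\zeta)$. Consider Lemma~\ref{lem:key}(i) for these sequences, and Lemma~\ref{lem:key}(ii) or (iii) for all integers $R$ and rational $\lambda,\delta$. Add the statement $F_n(\hat x_n)\le\inf F_n+o_P(1)$ and, under (R), the statement $P_n(E)\ge P(E)/2$. These are countably many statements. So there are events $\Omega_n$, with $\PP(\Omega_n)\to1$, such that each statement holds on $\Omega_n$ for large $n$, with a deterministic $o(1)$ in place of $o_P(1)$.

Evaluate everything at $\omega_n$. By \eqref{eq:coercive}, $\limsup F_n(x_n^\zeta)\le m(\zeta)+\|\xi-\zeta\|\,\|\zeta\|/c$. Letting $\zeta\to\xi$, the diagonal argument gives a $\xi$-minimizing sequence $(x_n)$ with $F_n(x_n)\le m(\xi)+o(1)$. Fix an integer $R>\|\xi\|/c$. Let $y_n=\hat x_n$ if $\hat x_n\in K_n$. Otherwise, let $y_n$ be a point at distance $Rt$ from $x^*$ on a geodesic from $x_n$ to $\hat x_n$. By convexity, $F_n(y_n)\le m(\xi)+o(1)$. It is enough to show that $y_n$ is within $o(t)$ of a $\xi$-minimizing sequence. Indeed, this forces $d(y_n,x^*)<Rt$, and thus $y_n=\hat x_n$, for large $n$.

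Under (F), this follows from Lemma~\ref{lem:key}(iii), letting $\delta\to0$ slowly. Under (R), Lemma~\ref{lem:key}(ii) gives
$$\lambda S_n(y_n)\ge m(\xi+\lambda\xi_{\one_E})-m(\xi)-o(1)$$
for all rational $\lambda$. So $S_n(y_n)\to\partial_{\one_E}m(\xi)$, and the same holds for $S_n(x_n)$. With $\lambda=0$, the same lemma gives $F_n(w_n)\ge m(\xi)-o(1)$ at the midpoint $w_n$ of $x_n$ and $y_n$. Now \eqref{eq:garding} with $\mu=P_n$ yields
$$n\,d(x_n,y_n)^2\le c_1\Big(F_n(x_n)+F_n(y_n)-2F_n(w_n)+\big(S_n(x_n)-S_n(y_n)\big)^2\Big)\le o(1).$$

\emph{Proof of (iii).} The continuity of $U$ follows from the diagonal argument. Let $S\subseteq T$ be closed, and let $\Omega_n^S$ be the part of $\Omega_n$ on which $\hat x_n\notin B$ or $\sqrt n\Log\hat x_n\in S$. Let $D_k$ be the closure of $\{G_n(\omega):n\in\cN,\ n\ge k,\ \omega\in\Omega_n^S\}$. The portmanteau theorem gives $\limsup_{\cN}\PP(\Omega_n^S)\le\PP(G\in D_k)$ for all $k$. By (i), every $\xi\in H_2\cap\bigcap_kD_k$ satisfies $U(\xi)\in S$. Hence $\limsup_{\cN}\PP(\Omega_n^S)\le\PP(U(G)\in S)$, which is the claim.
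\end{proof}

\section{Asymptotic normality}

We now show that the behavior in Remark~\ref{rem:counter} is exceptional. For location costs, neither (A3) nor (D) needs to be assumed after a random perturbation of the distribution, and the limit is then Gaussian.

Let $M$ be a separable Hadamard space and $o\in M$. Consider a location cost and a distribution $P$, not a point mass, such that
$$\E\big[\ell'(d(Z,o)+r)^2\big]<\infty\quad\text{for all }r>0.$$
This is a second moment for barycenters, and it is automatic for medians and Huber estimators. Let $h_j:M\to[0,2^{-j}]$, $j\ge1$, be measurable functions whose span is dense in $L^2(P)$. Equip $\Theta=(0,1)^{\N}$ with the product Lebesgue measure. For $\theta\in\Theta$, let $P_\theta$ be the probability measure proportional to $w_\theta P$, where $w_\theta=1+\sum_j\theta_jh_j$. Scaling the $h_j$ makes all the $P_\theta$ as close to $P$ as desired.

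\begin{theorem}\label{thm:generic}
For almost every $\theta\in\Theta$, the following holds when the data have distribution $P_\theta$. The risk has a unique minimizer $x^*$. The tangent cone at $x^*$ contains a closed convex set $V$ that is isometric to a Hilbert space, with the apex as origin, and $\sqrt n\Log\hat x_n$ converges in distribution to a centered Gaussian vector of $V$.
\end{theorem}

The space $V$ may have any dimension, including $0$, as it does for sticky barycenters. The proof differentiates the minimizer with respect to $\theta$. It uses the following Stepanov version of Lytchak's Rademacher theorem \cite{Lyt}, proved in Appendix~\ref{app:stepanov}.

\begin{lemma}\label{lem:stepanov}
Let $b:(0,1)^k\to M$ satisfy $d(b(\theta'),b(\theta))=O(|\theta'-\theta|)$ as $\theta'\to\theta$, for almost every $\theta$. Then, for almost every $\theta$, there is a seminorm $\nu$ on $\R^k$ such that, for all $a,a'\in\Q^k$, the limit $u(a)=\lim_{s\downarrow0}s^{-1}\Log_{b(\theta)}b(\theta+sa)$ exists and $d_T(u(a),u(a'))=\nu(a-a')$.
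\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $\Phi_\theta(x)=P[w_\theta(\ell(d(\cdot,x))-\ell(d(\cdot,o)))]$. This function is convex and continuous. For $x\ne o$, the difference $\ell(d(z,x))-\ell(d(z,o))$, divided by $d(x,o)$, is at least $-\ell'(d(z,o)+1)$. Its lower limit as $d(x,o)\to\infty$ is at least $\ell'(1)>0$. By Fatou's lemma, $\Phi_\theta$ is coercive, so it has minimizers. Let $b(\theta)$ be the one closest to $o$. It is the limit, as $\lambda\downarrow0$, of the minimizer of $\Phi_\theta+\lambda d(o,\cdot)^2$ \cite[Section 2.2]{Bac}, so $b$ is Borel. We identify $\R^k$ with the first $k$ coordinates.

\smallskip
\emph{Step 1: Quadratic growth.} The function $J(\theta)=\min\Phi_\theta$ is concave. Apply Alexandrov's theorem on second order differentiability, and Fubini's theorem. For almost every $\theta$ and every $k$, there is $c_k>0$ such that
$$J(\theta+a)+J(\theta-a)-2J(\theta)\ge-c_k|a|^2\quad\text{for all small }a\in\R^k.$$
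Fix such a $\theta$, let $x^*=b(\theta)$, and normalize $\phi$ at $x^*$. Conditions (A1), (A2) and (R) hold for $P_\theta$. Set $\psi(x)=(P[h_j\phi_x])_{j\le k}$. There is $p\in\R^k$ such that
\begin{equation}\label{eq:linear}
\Phi_{\theta+a}(x)=\Phi_\theta(x)+a\cdot p+a\cdot\psi(x).
\end{equation}
Since $J(\theta-a)\le\Phi_{\theta-a}(x^*)=J(\theta)-a\cdot p$, we get $J(\theta+a)\ge J(\theta)+a\cdot p-c_k|a|^2$. Taking $a=-\psi(x)/(2c_k)$ in \eqref{eq:linear} yields, for $x$ near $x^*$,
$$\Phi_\theta(x)-\Phi_\theta(x^*)\ge|\psi(x)|^2/(4c_k).$$
Let $E$ be given by Lemma~\ref{lem:examples}(iii) for $P_\theta$, and let $\eps>0$. Approximating $w_\theta\one_E$ in $L^2(P)$ by a combination of $h_1,\ldots,h_k$, for $k$ large, gives $|P_\theta[\one_E\phi_x]|\le c'|\psi(x)|+\eps d(x,x^*)$ for some $c'$. For small $\eps$, inequality \eqref{eq:garding} with $y=x^*$ now gives (A3) for $P_\theta$. By convexity, $x^*$ is the unique minimizer. By \eqref{eq:linear}, (A3) and convexity, we also have $d(b(\theta+a),x^*)=O(|a|)$ as $a\to0$ in $\R^k$, for every $k$.

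\smallskip
\emph{Step 2: The limit.} Apply Lemma~\ref{lem:stepanov} to the first $k$ coordinates, for each $k$. Restricted to $s=n^{-1/2}$ and to rational vectors, its conclusion involves countably many distances and angles. So it defines a Borel subset of $\Theta$, and Fubini's theorem applies. For almost every $\theta$, we obtain $u(a)$ and $\nu(a)$ for all finitely supported rational sequences $a$.

Fix such a $\theta$ and work under $P_\theta$. Let $h^a=\sum_ja_jh_j/w_\theta$. The point $b(\theta+ta)$ minimizes $\Phi_{n,h^a}$. By \eqref{eq:reweight}, these points form a $\xi_{h^a}$-minimizing sequence. In particular,
\begin{equation}\label{eq:bounded}
\nu(a)=|u(a)|\le\|\xi_{h^a}\|/c.
\end{equation}
The completion of the space of sequences $a$ for the seminorm $\nu$ is a Banach space, and $u$ extends to an isometry from it onto a closed set $V\subseteq T$. This set is convex, because $T$ is uniquely geodesic. So it is $\CAT(0)$, and a $\CAT(0)$ Banach space is a Hilbert space \cite[Proposition II.1.14]{BH}.

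The vectors $\xi_{h^a}$ depend linearly on $a$ and are dense in $H$. By \eqref{eq:bounded}, the map $\xi_{h^a}\mapsto u(a)$ extends to a bounded linear operator $U:H\to V$. By the diagonal argument, every $\xi\in H$ has a $\xi$-minimizing sequence with $\sqrt n\Log x_n\to U\xi$. Lemma~\ref{lem:transfer}(ii) and (iii) show that $\sqrt n\Log\hat x_n\to UG$ in distribution along every subsequence on which $m_n$ converges, hence along the whole sequence. The vector $UG$ is centered Gaussian in $V$.
\end{proof}

\appendix

\section{On convex costs and their differentials}\label{app:basic}

\begin{proof}[Proof of Lemma~\ref{lem:diff}]
The quotient $f(\gamma(s))/s$ is non-decreasing in $s$, so the limit exists and $Df(\Log x)\le f(x)$. By \eqref{eq:cone}, $Df$ is well defined and $L$-Lipschitz, so it extends to $T$. Let $w_s$ be the midpoint of $\gamma(s)$ and $\sigma(s)$. By \eqref{eq:cone} and the Lipschitz bound on $\Log$, the distances from $s^{-1}\Log w_s$ to $\dot\gamma(0)$ and to $\dot\sigma(0)$ are at most $\frac12d_T(\dot\gamma(0),\dot\sigma(0))+o(1)$. Since $T$ is $\CAT(0)$, $s^{-1}\Log w_s$ converges to the midpoint of $\dot\gamma(0)$ and $\dot\sigma(0)$. Letting $s\to0$ in
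$$Df(s^{-1}\Log w_s)\le f(w_s)/s\le\big(f(\gamma(s))+f(\sigma(s))\big)/(2s)$$
gives midpoint convexity on a dense set, hence convexity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:examples}]
(i) Let $z_0\ne x^*$ and $r=d(z_0,x^*)/2$, and let $z$ be close to $z_0$. Consider the right derivative of $\phi(z,\cdot)-\phi(z_0,\cdot)$ along a unit speed geodesic, at a point $x\in B(x^*,r)$. By the first variation formula \cite[Corollary II.3.6]{BH}, its absolute value is at most
$$|\ell'(d(z,x))-\ell'(d(z_0,x))|+\ell'(d(z_0,x))\,\angle_x(z,z_0).$$
The function $\ell'$ is continuous and the angle is at most the comparison angle. So this bound tends to $0$ as $z\to z_0$, uniformly in $x$. Hence $z_0$ has a neighborhood that can serve as a cell in (R1). By separability, countably many such neighborhoods and $\{x^*\}$ cover $M$, which gives (R1).

Choose $\delta\in(0,1)$ such that $E_0=\{z:\delta\le d(z,x^*)\le1/\delta\}$ has positive probability. Let $z\in E_0$ and $x,y\in B(x^*,\delta/2)$. Let $r_x,r_y,r_w\in[\delta/2,2/\delta]$ be the distances from $z$ to $x,y,w$, and set $\bar r=(r_x+r_y)/2\ge r_w$. Strong convexity gives $\bar r^2-r_w^2\ge\frac\alpha8d(x,y)^2-\frac14(r_x-r_y)^2$. Hence
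$$\ell(r_x)+\ell(r_y)-2\ell(r_w)\ge2\ell'(\delta/2)(\bar r-r_w)\ge\frac\delta2\,\ell'(\delta/2)\Big(\frac\alpha8d(x,y)^2-\frac14(r_x-r_y)^2\Big).$$
Since $|r_x-r_y|\le|\ell(r_x)-\ell(r_y)|/\ell'(\delta/2)$, (R2) follows.

(ii) Conditions (A1) and (F) are classical. Let $k=\dim M$ and identify $T$ with $\R^k$. For small $r$, send each vertex $e$ of $[-1,1]^k$ to $\Exp(re)$. Extend this to a continuous map $\Gamma_r$ on the cube by geodesic interpolation, one coordinate at a time. As $r\to0$, $r^{-1}\Log\Gamma_r$ converges uniformly to the identity. By Brouwer's theorem, the image of $\Gamma_r$ contains $B(x^*,r/2)$ for small $r$. On this ball, convexity gives $\phi(z,\cdot)\le Y(z)=\max_e|\phi(z,\Exp(re))|$, and reflection through $x^*$ gives $\phi(z,\cdot)\ge-Y(z)$. Extending geodesics by a length $r/4$ shows that $\phi(z,\cdot)$ is $8Y(z)/r$-Lipschitz on $B(x^*,r/4)$. Finally, $Y\in L^2(P)$.

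(iii) Take $\eps$ with $4b\eps^2\le a$, and let $E=E_0\cap I_j$, where $I_j$ is a cell of (R1) such that $P(E)>0$. For $z\in E$ and $x,y$ near $x^*$,
$$|\phi(z,x)-\phi(z,y)|\le|\mu[\one_E(\phi_x-\phi_y)]|/\mu(E)+\eps d(x,y).$$
Insert this in (R2) and integrate over $E$. Outside $E$, use that $\phi_x+\phi_y-2\phi_w\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hilbert}]
The space is clearly a Banach space. We check the parallelogram law. Let $f,f'$ belong to it, and set $S=\|f+f'\|^2+\|f-f'\|^2$. Fix $\eps\in(0,1)$. An affine function has the same slope on all parts of a segment. So, for small $\eta>0$, there are points with $d_T(p_0,p_1)=\eta\|f+f'\|$ and $d_T(q_0,q_1)=\eta\|f-f'\|$ such that
$$(f+f')(p_1)-(f+f')(p_0)+(f-f')(q_1)-(f-f')(q_0)\ge(1-\eps)\eta S.$$
Let $w_{ij}$ be the midpoint of $p_i$ and $q_j$. The sides of the quadrilateral $w_{00}w_{10}w_{11}w_{01}$ are alternately at most $d_T(p_0,p_1)/2$ and $d_T(q_0,q_1)/2$. In a $\CAT(0)$ space, the sum of the squared diagonals is at most the sum of the squared sides, which here is at most $\eta^2S/2$. By affinity and the Cauchy--Schwarz inequality,
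$$\tfrac12(1-\eps)\eta S\le f(w_{11})-f(w_{00})+f'(w_{10})-f'(w_{01})\le\big(\|f\|^2+\|f'\|^2\big)^{1/2}\eta\,(S/2)^{1/2}.$$
Thus $S\le2\|f\|^2+2\|f'\|^2$. The same inequality for the pair $(f+f',f-f')$ gives equality. The evaluations at a countable dense subset of $C$ separate the points of this Hilbert space. So their representers span a dense subspace, and the space is separable.

If $u,u'\in C$ have midpoint $w$, then $Au+Au'-2Aw$ is non-negative with mean zero, so it vanishes almost surely. By separability and continuity, $g(z)$ is affine for almost all $z$. The evaluations of $g$ are measurable, so $g$ is measurable. They are centered, so $P[g]=0$. The bound $\|g\|\le L$ comes from Lemma~\ref{lem:diff}.
\end{proof}

\section{On differentiability of maps into Hadamard spaces}\label{app:stepanov}

\begin{proof}[Proof of Lemma~\ref{lem:stepanov}]
\emph{Step 1: Reduction to Lipschitz maps.} Let $S_j$ be the set of $\theta$ such that $d(b(\theta'),b(\theta))\le j|\theta'-\theta|$ whenever $|\theta'-\theta|<1/j$. These sets are relatively closed and cover almost all of the cube. Cut $S_j$ into countably many Borel pieces $S$ of diameter less than $1/j$. On each piece, $b$ is $j$-Lipschitz. A Lipschitz map from a subset of a Euclidean space into a Hadamard space has a Lipschitz extension to the whole space \cite{LaS}. Call it $\tilde b$. If $\theta\in S$ is a density point of $S$, every $\theta'$ is within $o(|\theta'-\theta|)$ of $S$. So $d(b(\theta'),\tilde b(\theta'))=o(|\theta'-\theta|)$. Since $\Log$ is $1$-Lipschitz, it is enough to treat $\tilde b$. We now assume that $b$ is Lipschitz.

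\smallskip
\emph{Step 2: The Lipschitz case.} By Kirchheim's theorem \cite{Kir}, for almost every $\theta$ there is a seminorm $\nu$ such that $d(b(\theta+a),b(\theta+a'))=\nu(a-a')+o(|a|+|a'|)$. Let $p$ range over a countable dense subset of $M$, and set $f_p=d(p,b(\cdot))$. These functions are differentiable almost everywhere. For $a\in\Q^k$, on almost every line parallel to $a$,
$$d(b(\theta),b(\theta+sa))=\sup_p\big(f_p(\theta)-f_p(\theta+sa)\big)\le\int_0^s\sup_p\big(-\partial_af_p(\theta+ra)\big)\,dr.$$
By Lebesgue's differentiation theorem, for almost every $\theta$ we have $\nu(a)\le\sup_p(-\partial_af_p(\theta))$ for all $a\in\Q^k$. Fix such a $\theta$.

We claim that, for every $a\in\Q^k$ and $\eps\in(0,1)$, there is a geodesic $\gamma$ issuing from $b(\theta)$ with
\begin{equation}\label{eq:approx}
\limsup_{s\downarrow0}d(b(\theta+sa),\gamma(s))/s\le\nu(a)\sqrt{2\eps}.
\end{equation}
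If $\nu(a)=0$, take $\gamma$ constant. Otherwise, choose $p$ with $-\partial_af_p(\theta)\ge(1-\eps)\nu(a)$, so that $p\ne b(\theta)$. Let $\gamma$ head towards $p$ at speed $\nu(a)$. In the comparison triangle of $(b(\theta),b(\theta+sa),p)$, the cosine of the angle at the first vertex tends to $-\partial_af_p(\theta)/\nu(a)\ge1-\eps$. The $\CAT(0)$ inequality gives \eqref{eq:approx}.

Since $\Log$ is $1$-Lipschitz and $\eps$ is arbitrary, \eqref{eq:approx} shows that $s^{-1}\Log b(\theta+sa)$ is Cauchy as $s\downarrow0$. Its limit $u(a)$ is within $\nu(a)\sqrt{2\eps}$ of $\dot\gamma(0)$. Apply \eqref{eq:cone} to the geodesics associated with $a$ and $a'$, and let $\eps\to0$. This gives
$$d_T(u(a),u(a'))=\lim_{s\downarrow0}d(b(\theta+sa),b(\theta+sa'))/s=\nu(a-a').\qedhere$$
\end{proof}

\end{document}
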